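\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\title{Kernel recovery for sampled continuous-time moving averages: a proof by linear prediction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Brockwell, Ferrazzano and Kl\"uppelberg showed that the rescaled Wold coefficients of a CARMA process sampled with spacing $\Delta$ converge pointwise to its kernel as $\Delta\to0$. Their proof rests on a higher-order expansion and factorization of the sampled spectral density. We obtain the convergence instead from Pythagoras' theorem, applied to the forecasts from the continuous past and from the sampled past. The argument gives uniform convergence, allows multiple autoregressive roots, and extends to non-rational models such as the gamma kernel. The asymptotic formulae for the Wold coefficients and the white noise variance, which form the rest of their theorem, then follow by taking two first-order limits.
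\end{abstract}

\section{Introduction}

Let $L$ be a zero-mean L\'evy process, or any zero-mean process with stationary orthogonal increments, such that $\mathrm{Var}(L_t)=\sigma^2|t|$ with $\sigma>0$. A real kernel $g\ne0$ in $L^2(0,\infty)$, extended by zero to the negative axis, defines the continuous-time moving average
\begin{equation}\label{CMA}
Y_t=\int_{-\infty}^t g(t-u)\,dL_u,\qquad t\in\mathbb R .
\end{equation}
The sampled sequence $Y^\Delta_n:=Y_{n\Delta}$ has a Wold representation
\begin{equation}\label{Wold}
Y^\Delta_n=\sum_{j=0}^\infty\psi^\Delta_jZ^\Delta_{n-j},\qquad \psi_0^\Delta=1,\qquad \{Z^\Delta_n\}\sim\mathrm{WN}(0,\sigma_\Delta^2),
\end{equation}
from which we form the step function
\begin{equation}\label{gdelta}
g^\Delta(t):=\frac{\sigma_\Delta}{\sqrt\Delta}\,\psi^\Delta_{\lfloor t/\Delta\rfloor}\quad(t\ge0),\qquad g^\Delta(t):=0\quad(t<0).
\end{equation}

The main theorem of \citet[Theorem 3.2]{BFK} concerns causal, minimum-phase CARMA$(p,q)$ processes with distinct autoregressive roots. Part (i) gives asymptotic formulae for $\psi_j^\Delta$ and $\sigma_\Delta^2$. Part (ii), on which their kernel estimators are based, states that $g^\Delta\to\sigma g$ pointwise. Their proof starts from a contour integral for the spectral density of $Y^\Delta$, taken from \citet{BFK12}. This is expanded in powers of $\Delta$, the terms up to relative order $\Delta^{2q}$ are collected, and the result is factorized to give (i). Part (ii) then follows by substitution, with a product identity cancelling the factors created by sampling. The same factorization underlies the noise recovery theorem of \citet{FF}. \citet{Kevei} carried the spectral method over to multivariate processes to first order, an accuracy which by itself does not give (ii).

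We prove the two parts in the opposite order. Section 2 describes the sampled sequence and states (i) as Theorem~\ref{coeff}. In Section 3 we prove (ii) directly, with no spectral density and no asymptotics of zeroes. The idea is that the products $g^\Delta(s)g^\Delta(t)$ are difference quotients of covariances of forecasts, and that forecasts are little affected by fine sampling. Section 4 adapts this proof to kernels that are singular at the origin. Theorem~\ref{coeff} is proved in the Appendix. Its delicate assertion, the location of $q$ moving average zeroes to within $o(\Delta)$, is simply the Laplace transform of (ii), so the higher-order expansion is never needed.

Several ingredients are old. Condition (A1) below expresses that \eqref{CMA} is the canonical representation of \citet{Karhunen}. Forecasts and moving average representations based on sampled and continuous pasts have been compared, also for shrinking $\Delta$, in work on temporal aggregation, notably by \citet{Marcet}; no novelty is claimed for the convergence of the forecasts. The division of the zeroes into those inherited from the continuous-time model and those created by sampling is familiar in control theory \citep{AHS,Wahlberg}. Our treatment of the second group is the usual first-order spectral argument. The only results used without proof are textbook ones: the Wold decomposition, elementary facts on Laplace transforms and spectral densities, and the continuity of the zeroes of a polynomial.

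Throughout, limits are taken as $\Delta\to0$ unless stated otherwise, $B$ is the backward shift, $\langle U,V\rangle:=E[UV]$ with norm $\|\cdot\|$, and $\|\cdot\|_2$ is the norm of $L^2(0,\infty)$. Dividing $L$ by $\sigma$ divides $\sigma_\Delta$ by $\sigma$ and leaves $\psi_j^\Delta$ unchanged, so in proofs we take $\sigma=1$.

\section{The sampled sequence $Y^\Delta$ and its moving average polynomial}

Let $H_\Delta$ be the closed linear span of $\{Y^\Delta_n:n\le0\}$. The remote past of $Y^\Delta$ lies in that of the increments of $L$, which is $\{0\}$. The Wold decomposition \citep[Section 5.7]{BD} therefore gives \eqref{Wold} with $\sigma_\Delta>0$ and with $\{Z^\Delta_n:n\le0\}$ an orthogonal basis of $H_\Delta$. As is well known,
\begin{equation}\label{nozero}
\psi^\Delta(z):=\sum_{j=0}^\infty\psi_j^\Delta z^j\ne0,\qquad |z|<1 .
\end{equation}
Indeed $V=\sum_{k\ge0}z^kZ^\Delta_{-k}$ is a non-zero element of the complexification of $H_\Delta$, so the numbers $E[VY^\Delta_{-n}]=\sigma_\Delta^2z^n\psi^\Delta(z)$, $n\ge0$, cannot all vanish.

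Now let $0\le q<p$, put $d:=p-q$, and let
\[
a(z)=z^p+a_1z^{p-1}+\dots+a_p=\prod_{r=1}^p(z-\lambda_r),\qquad b(z)=\prod_{k=1}^q(z-\mu_k)
\]
be real polynomials whose zeroes have negative real parts. The associated CARMA$(p,q)$ process is \eqref{CMA}, where $g$ is the exponential polynomial on $[0,\infty)$ with Laplace transform $b/a$. For distinct $\lambda_r$ this is $g(t)=\sum_r e^{\lambda_rt}\,b(\lambda_r)/a'(\lambda_r)$. Note that we take $g(0)=g(0+)$; see Example~\ref{OU}.

Put $\phi^\Delta(z):=\prod_{r=1}^p(1-e^{\lambda_r\Delta}z)$. The corresponding difference operator with step $\Delta$ annihilates each term $t^ke^{\lambda_rt}$ of $g$. Hence $\phi^\Delta(B)Y^\Delta_n$ is an integral with respect to $L$ over $((n-p)\Delta,n\Delta]$, and is orthogonal to $Z^\Delta_{n-j}$ for $j\ge p$ \citep[cf.][Lemma 2.1]{BL}. Thus $\theta^\Delta:=\phi^\Delta\psi^\Delta$ is a real polynomial of degree less than $p$, and by \eqref{nozero} we can write
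\begin{equation}\label{theta}
\theta^\Delta(z)=\prod_{l=1}^{p-1}(1+\eta_l^\Delta z),\qquad |\eta_l^\Delta|\le1 .
\end{equation}

To describe these factors we use the notation of \citet{BFK}. Let $\alpha(x)$ be the coefficient of $z^{2d-1}$ in the Taylor series of $\sinh z/(\cosh z-1+x)$. We shall see in the Appendix that $\alpha$ has $d-1$ zeroes $\xi_1,\dots,\xi_{d-1}$, none of them in $[0,2]$. For $\xi\notin[0,2]$ the solutions $\xi-1\pm\sqrt{(\xi-1)^2-1}$ of
\begin{equation}\label{eta}
(1+\eta)^2=2\xi\eta
\end{equation}
have product $1$ and lie off the unit circle. Let $\eta(\xi)$ be the one inside it. Finally let $\zeta_k:=1+\mu_k\Delta$.

\begin{thm}\label{coeff}
For every CARMA$(p,q)$ process as above,
\begin{align}
\theta^\Delta(z)&=\prod_{l=1}^{d-1}\bigl(1+(\eta(\xi_l)+o(1))z\bigr)\prod_{k=1}^q\bigl(1-(\zeta_k+o(\Delta))z\bigr),\label{MA}\\
\sigma_\Delta^2&=\frac{\sigma^2\Delta^{2d-1}e^{-a_1\Delta}}{(2d-1)!\,\prod_{l=1}^{d-1}\eta(\xi_l)\prod_{k=1}^q\zeta_k}\,(1+o(1)),\label{var}
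\end{align}
where the error terms do not depend on $z$. If the $\lambda_r$ are distinct, then for small $\Delta$ and all $j\ge0$,
\begin{equation}\label{psi}
\psi_j^\Delta=\sum_{r=1}^p\frac{\theta^\Delta(e^{-\lambda_r\Delta})}{\prod_{n\ne r}(1-e^{(\lambda_n-\lambda_r)\Delta})}\,e^{j\lambda_r\Delta}.
\end{equation}
\end{thm}

\begin{rem}
This comprises Theorems 2.1 and 3.2(i) of \citet{BFK}. It is proved in the Appendix and is not used in Sections 3 and 4.
\end{rem}

\section{The uniform convergence of $g^\Delta$ to $\sigma g$}

We need only the following two properties of the kernel.
\begin{itemize}
\item[(A1)] The translates $g(\cdot-t)$, $t\ge0$, span a dense subspace of $L^2(0,\infty)$, and $m:=\int_0^\infty e^{-t}g(t)\,dt>0$.
\item[(A2)] $g$ is locally absolutely continuous on $[0,\infty)$ and $g'\in L^2(0,\infty)$.
\end{itemize}
The first says that the past of $Y$ spans the past increments of $L$, and it fixes the sign of $g$. The second, together with $g\in L^2$, makes $g$ bounded and uniformly continuous on $[0,\infty)$.

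\begin{lem}\label{carma}
Every CARMA kernel of Section 2 satisfies {\rm(A1)} and {\rm(A2)}.
\end{lem}

\begin{proof}
Condition (A2) is clear, and $m=b(1)/a(1)>0$. For $c>0$, the rational function $a(z)/[b(z)(z+c)^{d+1}]$ vanishes at infinity and has its poles in the open left half-plane. It is therefore the Laplace transform of an integrable function $\kappa$, and $(\kappa*g)(u)=u^de^{-cu}/d!$. If $h\in L^2(0,\infty)$ is orthogonal to the translates in (A1), then by Fubini's theorem it is orthogonal to $\kappa*g$. So $u^dh(u)$ has zero Laplace transform, and $h=0$.
\end{proof}

The mechanism of the proof is already visible in the first-order case.

\begin{example}[The CARMA$(1,0)$ process]\label{OU}
Let $g(t)=e^{\lambda t}$ with $\lambda<0$, and let $\sigma=1$. The best linear forecast of $Y_t$ from the continuous past up to time $0$ is $e^{\lambda t}Y_0$, so it is also the forecast from the sampled past. For $t=j\Delta$, computing its variance from \eqref{CMA} and from \eqref{Wold} gives $\int_t^\infty g^2=\int_t^\infty (g^\Delta)^2$. Taking differences,
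\[
g^\Delta(t)^2=\frac1\Delta\int_t^{t+\Delta}g(u)^2\,du .
\]
In particular $g^\Delta(0)\to1$. The convention $g(0)=g(0+)$ is thus necessary for convergence at the origin. It does not affect $Y$, and for $d\ge2$ it agrees with the convention $g(0)=0$ of \citet{BFK}.
\end{example}

In general the two forecasts differ, but their difference is small and is Lipschitz in the forecast horizon. This is enough.

\begin{thm}\label{main}
If $g$ satisfies {\rm(A1)} and {\rm(A2)}, and in particular if $Y$ is a CARMA$(p,q)$ process as in Section 2, with roots of any multiplicities, then
\[
\sup_{t\ge0}|g^\Delta(t)-\sigma g(t)|\to0 .
\]
\end{thm}

\begin{proof}
\emph{Step 1: the forecasts converge.} Let $H$ be the closed span of $\{Y_t:t\le0\}$ and let $P_\Delta$ be the orthogonal projection onto $H_\Delta\subset H$. For $t\le0$, mean-square continuity gives $\|Y_t-P_\Delta Y_t\|\le\|Y_t-Y_{\Delta\lfloor t/\Delta\rfloor}\|\to0$. Since the $P_\Delta$ are contractions, $P_\Delta V\to V$ for all $V\in H$, uniformly on compact sets.

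By (A1), $H$ contains the variables
\[
U_t:=\int_{-\infty}^0g(t-u)\,dL_u,\qquad t\ge0 .
\]
By (A2), $\|U_t-U_s\|\le|t-s|\,\|g'\|_2$. Also $U_t\to0$ as $t\to\infty$, so the $U_t$ lie in a compact set. Hence $R_t:=U_t-P_\Delta U_t$ satisfies
\begin{equation}\label{R}
\varepsilon_\Delta:=\sup_{t\ge0}\|R_t\|\to0,\qquad \|R_{t+\Delta}-R_t\|\le\Delta\|g'\|_2 .
\end{equation}

\emph{Step 2: Pythagoras' theorem.} Since $Y_t-U_t$ is orthogonal to $H$, we have
\[
P_\Delta U_{j\Delta}=P_\Delta Y_{j\Delta}=\sum_{k\ge0}\psi^\Delta_{j+k}Z^\Delta_{-k},\qquad j\ge0 .
\]
For $s,t\in\{0,\Delta,2\Delta,\dots\}$ the identity $\langle U_s,U_t\rangle=\langle P_\Delta U_s,P_\Delta U_t\rangle+\langle R_s,R_t\rangle$ therefore reads
\begin{equation}\label{key}
\int_0^\infty g(s+u)g(t+u)\,du=\int_0^\infty g^\Delta(s+u)g^\Delta(t+u)\,du+\langle R_s,R_t\rangle .
\end{equation}
Subtract the same identity at $(s+\Delta,t+\Delta)$ and divide by $\Delta$. By \eqref{R},
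\begin{align*}
&\Bigl|\frac1\Delta\int_0^\Delta g(s+u)g(t+u)\,du-g^\Delta(s)g^\Delta(t)\Bigr|\\
&\qquad=\frac1\Delta\bigl|\langle R_s-R_{s+\Delta},R_t\rangle+\langle R_{s+\Delta},R_t-R_{t+\Delta}\rangle\bigr|
\le2\varepsilon_\Delta\|g'\|_2 .
\end{align*}
As $g$ is bounded and uniformly continuous, and $g^\Delta$ is constant between grid points,
\begin{equation}\label{prod}
g^\Delta(s)g^\Delta(t)\to g(s)g(t)\qquad\text{uniformly in } s,t\ge0 .
\end{equation}

\emph{Step 3: the sign.} By \eqref{nozero} and $\psi^\Delta(0)=1$,
\[
m_\Delta:=\int_0^\infty e^{-s}g^\Delta(s)\,ds=\frac{\sigma_\Delta}{\sqrt\Delta}\,(1-e^{-\Delta})\,\psi^\Delta(e^{-\Delta})>0 .
\]
Integrating \eqref{prod} against $e^{-s-t}\,ds\,dt$ gives $m_\Delta^2\to m^2$, and so $m_\Delta\to m>0$. Integrating it against $e^{-s}\,ds$ gives $m_\Delta g^\Delta\to mg$ uniformly. The theorem follows.
\end{proof}

\section{Kernels with a singularity at the origin}

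This section is not needed for the CARMA theorem. It records what the same proof says about the conjecture in Remark 3.3 of \citet{BFK}, that $g^\Delta$ converges to $\sigma g$ beyond the CARMA class.

\begin{cor}\label{sing}
Suppose that $g$ satisfies {\rm(A1)}, is locally absolutely continuous on $(0,\infty)$, and has $g'\in L^2(\delta,\infty)$ for every $\delta>0$. Then $g^\Delta\to\sigma g$ uniformly on $[\delta,\infty)$ for every $\delta>0$.
\end{cor}

\begin{proof}
The map $t\mapsto U_t$ is still continuous, by continuity of translation in $L^2$, so $\varepsilon_\Delta\to0$. It is Lipschitz on $[\delta/2,\infty)$, so Step 2 gives \eqref{prod} uniformly in $s,t\ge\delta$. We may take $\delta$ so small that $\sqrt\delta\,\|g\|_2<m/2$. Define $\tilde m_\Delta$ and $\tilde m$ like $m_\Delta$ and $m$, but integrating over $[\delta,\infty)$. Since $\|g^\Delta\|_2=\|Y_0\|=\|g\|_2$, the Cauchy--Schwarz inequality gives $\tilde m>m/2$ and $\tilde m_\Delta>-m/2$. As in Step 3, $\tilde m_\Delta^2\to\tilde m^2$, which now forces $\tilde m_\Delta\to\tilde m$, and $\tilde m_\Delta g^\Delta\to\tilde mg$ uniformly on $[\delta,\infty)$.
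\end{proof}

\begin{example}[The gamma kernel]
Let $g(t)=t^{\nu-1}e^{-\lambda t}$ with $\lambda>0$ and $\nu>1/2$, and choose an integer $n>\nu$. The convolution of $g$ with the integrable function $t^{n-\nu-1}e^{-\lambda t}$ is a positive multiple of the CARMA$(n,0)$ kernel with $a(z)=(z+\lambda)^n$. A function orthogonal to the right translates of $g$ is therefore orthogonal to those of this kernel, and vanishes by Lemma~\ref{carma}. The other hypotheses of Corollary~\ref{sing} are evident. Thus $g^\Delta(t)\to\sigma g(t)$ for every $t>0$. This includes the value $\nu=5/6$ used in turbulence modelling.
\end{example}

\begin{rem}
Condition (A1) cannot be replaced by the mere absence of zeroes of the Laplace transform in the closed right half-plane. If $g$ is a CARMA kernel, then $-g$ and $g(\cdot-1)$ also have that property. All three kernels give the same autocovariances and hence the same $g^\Delta$.
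\end{rem}

\section{Conclusions}

The convergence of the Wold approximation comes from differencing the single identity \eqref{key}. It depends on invertibility and on one square-integrable derivative of the kernel, and rationality of the spectral density serves only to verify these conditions. Theorems~\ref{coeff} and~\ref{main} together give the whole of the main theorem of \citet{BFK}, with uniform in place of pointwise convergence. We make no claim about pointwise convergence for invertible kernels without any smoothness.

\section*{Appendix}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

\noindent{\bf\large Proof of Theorem \ref{coeff}}

\medskip\noindent
We use the continuity of zeroes in the following form. If polynomials of bounded degree converge at infinitely many points to a polynomial $Q\ne0$, then their coefficients converge, and $\deg Q$ of their zeroes, counted with multiplicity, tend to the zeroes of $Q$.

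\medskip\noindent
(a) \emph{The $q$ factors inherited from $b$.} For fixed $z>0$, Theorem~\ref{main} and dominated convergence give
\[
\sqrt\Delta\,\sigma_\Delta\,\psi^\Delta(1-\Delta z)=\int_0^\infty g^\Delta(t)(1-\Delta z)^{\lfloor t/\Delta\rfloor}\,dt\to\frac{b(z)}{a(z)} .
\]
Since $\Delta^{-p}\phi^\Delta(1-\Delta z)\to a(z)$, the polynomials $\Delta^{1/2-p}\sigma_\Delta\theta^\Delta(1-\Delta z)$ converge to $b(z)$. So $\theta^\Delta$ has zeroes $1-\Delta(\mu_k+o(1))$, $k=1,\dots,q$. Taking reciprocals, we can label the factors in \eqref{theta} so that
\begin{equation}\label{near}
\eta^\Delta_{d-1+k}=-\zeta_k+o(\Delta),\qquad k=1,\dots,q .
\end{equation}

\medskip\noindent
(b) \emph{The remaining factors and the variance.} Fix $\omega\in(0,\pi]$, and put $x=1-\cos\omega$ and $\omega_k=\omega+2\pi k$. By the aliasing formula \citep{Bloomfield}, sampling a process with spectral density $f$ gives the spectral density $\Delta^{-1}\sum_{k\in\mathbb Z}f(\omega_k/\Delta)$. Here $2\pi f(y)=|b(iy)/a(iy)|^2$, so $2\pi y^{2d}f(y)$ is bounded and tends to $1$ as $|y|\to\infty$. Dominated convergence gives
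\begin{equation}\label{alias}
\frac{\sigma_\Delta^2}{\Delta^{2d-1}}\Bigl|\frac{\theta^\Delta(e^{i\omega})}{\phi^\Delta(e^{i\omega})}\Bigr|^2=\frac{2\pi}{\Delta^{2d}}\sum_{k\in\mathbb Z}f(\omega_k/\Delta)\to\sum_{k\in\mathbb Z}\omega_k^{-2d}.
\end{equation}
(The equality holds at every $\omega$ because both sides are continuous.)

To express the limit through $\alpha$, note that for small $z>0$,
\[
\sum_{k\in\mathbb Z}\frac{2z}{z^2+\omega_k^2}=\frac{\sinh z}{\cosh z-1+x}=\sum_{n\ge0}\frac{(1-\cosh z)^n\sinh z}{x^{n+1}} .
\]
The first equality is the aliasing formula for the autocovariance $e^{-z|t|}$ with unit spacing, and the second is a geometric series. Compare the coefficients of $z^{2d-1}$. On the right only $n\le d-1$ contributes, so $x^d\alpha(x)$ is a polynomial of degree $d-1$ with leading coefficient $1/(2d-1)!$ and constant term $(-1/2)^{d-1}$. With the left-hand side this gives
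\begin{equation}\label{alpha}
2(-1)^{d-1}\sum_{k\in\mathbb Z}\omega_k^{-2d}=\alpha(x)=\frac{\prod_{l=1}^{d-1}(x-\xi_l)}{(2d-1)!\,x^d}.
\end{equation}
The sum is positive and the constant term is non-zero, so no $\xi_l$ lies in $[0,2]$.

Now $|\phi^\Delta(e^{i\omega})|^2\to(2x)^p$ and $|\theta^\Delta(e^{i\omega})|^2=\theta^\Delta(e^{i\omega})\theta^\Delta(e^{-i\omega})$. Hence \eqref{theta}, \eqref{alias} and \eqref{alpha} yield
\begin{equation}\label{poly}
\frac{\sigma_\Delta^2}{\Delta^{2d-1}}\prod_{l=1}^{p-1}\bigl[(1+\eta_l^\Delta)^2-2\eta_l^\Delta x\bigr]\to\frac{(-1)^{d-1}2^{p-1}}{(2d-1)!}\,x^q\prod_{l=1}^{d-1}(x-\xi_l),\qquad 0<x\le2 .
\end{equation}
The limit has degree $p-1$, so for small $\Delta$ no $\eta_l^\Delta$ vanishes, and the zeroes on the left are $(1+\eta_l^\Delta)^2/(2\eta_l^\Delta)$. The $q$ zeroes coming from \eqref{near} tend to $0$. The others, suitably labelled, must therefore tend to $\xi_1,\dots,\xi_{d-1}$. For $l<d$, every limit point of $\eta_l^\Delta$ thus solves \eqref{eta} with $\xi=\xi_l$ and lies in the closed unit disc. Hence $\eta_l^\Delta\to\eta(\xi_l)$, which with \eqref{near} proves \eqref{MA}. The leading coefficients in \eqref{poly} then give
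\[
\frac{\sigma_\Delta^2}{\Delta^{2d-1}}\prod_{l=1}^{d-1}\eta(\xi_l)\to\frac1{(2d-1)!}.
\]
This is \eqref{var}, because $e^{-a_1\Delta}\to1$ and $\zeta_k\to1$.

\medskip\noindent
(c) \emph{The Wold coefficients.} If the $\lambda_r$ are distinct, so are the $e^{\lambda_r\Delta}$ for small $\Delta$. Since $\deg\theta^\Delta<p$, formula \eqref{psi} is the coefficient of $z^j$ in the partial fraction expansion of $\psi^\Delta=\theta^\Delta/\phi^\Delta$. \hfill$\Box$

\end{document}
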